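# Hysteresis in the $T=0$ RFIM: violating metastability is a relevant perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the zero-temperature Gaussian random-field Ising model (RFIM) with a dynamics that tolerates unstable spins up to an energy $\epsilon$ per site. Simulations had indicated that $\epsilon$ does not alter the disorder-induced transition. We obtain the exact form of the equation of state and prove that the thermodynamic limit behaves differently. The coercive field grows as $\epsilon^{1/2}$ at every disorder strength. At weak disorder, any $\epsilon>0$ turns the rectangular loop into a hyperbola. A critical point of the standard dynamics remains critical for at most eight values of $\epsilon$. New transitions appear instead, and on the cubic lattice with weak interchain coupling we prove that there is a critical point with mean-field exponents.

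## I. Introduction

The driven RFIM at $T=0$ is the usual reference model for hysteresis and avalanches in disordered media [1]. Simulations in three dimensions show a smooth loop at large disorder and a magnetization jump at small disorder. The two regimes meet at a critical disorder $\sigma_0\approx2.2$, with exponents $\beta\approx0.04$ and $\beta\delta\approx1.8$ [2,3]. Rigorous results are scarce. Ding, Yang and Zhuang have located the switching field at weak disorder, leaving open whether a jump occurs [4].

It is natural to ask how much of this depends on the dynamical rule. Allowing pairs of spins to flip seems not to change the exponents [5]. Salvat-Pujol, Rosinberg and Vives [6] tested the opposite modification, in which an avalanche waits until the unstable spins can release more than $\epsilon$ per site. Their simulations indicated that the jump persists and that the critical point extends into a line with unchanged exponents. They also found a coercivity shift proportional to $\epsilon^{0.5}$ at large disorder and $\epsilon^{0.45}$ at small disorder, which remained unexplained. We know of no later treatment of this model.

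Here we derive the coercivity exponent and show that the other conclusions do not carry over to large systems. The stability condition involves a sum over the whole sample, so it couples distant spins, much as a demagnetizing field does [7]. The numbered results below are unconditional. One corollary in Sec. V rests on assumptions that are stated there.

Section II gives the equation of state. Section III treats the coercive field and the shape of the loop, Sec. IV the macroscopic avalanches, and Sec. V the critical behavior. Section VI sums up.

## II. Model and dynamics

The Hamiltonian is
$$\mathcal H=-\sum_{\langle ij\rangle}S_iS_j-\sum_i(h_i+H)S_i$$
on a periodic cubic lattice with $N=L^3$ sites and coordination number $z=6$. The $h_i$ are independent, with centered Gaussian density $f$ of variance $\sigma^2$. We follow the ascending branch and write $n=(1+m)/2$ for the fraction of up spins.

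A down spin with $k_i$ up neighbors is unstable when $H$ exceeds its threshold $\theta_i=z-2k_i-h_i$. Flipping it releases the energy $2(H-\theta_i)$. We define
$$f_k(t)=f(z-2k-t),\qquad p_k(\lambda)=\int_{-\infty}^\lambda f_k,\qquad g_k(\lambda,H)=\int_\lambda^H(H-t)f_k(t)\,dt .$$

The rule of Ref. [6] flips the spin of lowest threshold whenever the unstable spins can together release more than $N\epsilon$. Up spins stay stable. As noted there, the order of the flips does not depend on $\epsilon$. It is the order of the magnetization-driven model of Ref. [8].

Let $A_s$ be the state after $s$ flips and $\ell_s$ the lowest threshold in it. The standard dynamics ($\epsilon=0$) leaves $A_s$ at the field $\Lambda_s=\max_{t\le s}\ell_t$. A threshold drops by at most $2z$ in total, so $\ell_s\ge\Lambda_s-2z$. The releasable energy per site is
$$W_s(H)=\frac2N\sum_{i\ \rm down}(H-\theta_i)_+ .$$
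If $u_s$ solves $W_s(u_s)=\epsilon$, the modified dynamics leaves $A_s$ at the field $\max_{t\le s}u_t$. One flip lowers at most $z$ thresholds by 2, so
$$N[W_{s+1}(H)-W_s(H)]=-2(H-\ell_s)_++r_s,\qquad 0\le r_s\le4z. \tag{1}$$

We need two counting bounds for $H\ge\lambda$. Their error terms vanish almost surely by the law of large numbers, uniformly in $s$ and for bounded $\lambda,H$.

First, each threshold is one of the numbers $z-2k-h_i$. Hence
$$\ell_s\ge\lambda\ \Rightarrow\ W_s(H)\le\kappa(H-\lambda)^2+o(1),\qquad \kappa=\sup_t\sum_{k=0}^zf_k(t)\le\frac7{\sqrt{2\pi}\,\sigma}. \tag{2}$$

Second, call a site screened if all its neighbors have $h_j<-z-\lambda$. These neighbors stay down as long as $\Lambda_s\le\lambda$, so the site keeps the threshold $z-h_i$. Hence
$$\Lambda_s\le\lambda\ \Rightarrow\ W_s(H)\ge2[1-p_z(\lambda)]^z\,g_0(\lambda,H)-o(1). \tag{3}$$

Now set $s=\lfloor nN\rfloor$. The standard dynamics has flipped a fraction between $p_0(\lambda)$ and $p_z(\lambda)$ at field $\lambda$, up to $o(1)$. Thus $\Lambda_s$ is bounded for $n$ away from 0 and 1, and Eq. (1) makes $W_s$ Lipschitz in $n$ there. With $\ell_s\ge-z-h_i$ for the flipped spin $i$, Eq. (1) and the Cauchy–Schwarz inequality also give equicontinuity up to $n=0$.

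Almost surely, therefore, every sequence of sizes has a subsequence along which $\Lambda_s\to\lambda(n)$ and $W_s(H)\to W(n,H)$. Our results hold for every such limit, and we do not assume that it is unique. The function $\lambda(n)$ is continuous, because screened sites supply a positive density of flips in every interval of field.

$W$ is convex in $H$ and increases from 0 to $\infty$. So $u_s$ converges locally uniformly to the root $u(n)$, and the ascending branch is
$$H_\epsilon(n)=\max_{n'\le n}u(n'),\qquad W(n,u(n))=\epsilon. \tag{4}$$
The magnetization jumps wherever $H_\epsilon$ is constant on an interval. All the dependence on $\epsilon$ is in Eq. (4).

**Result 1 (equation of state).** *For every $\sigma>0$, $0<n<1$ and $H>\lambda(n)$,*
$$W(n,H)=2\Big[(1-n)H-B(n)+\sum_{k=0}^zw_k(n)\chi_k(H)\Big],\qquad \chi_k(H)=\int_H^\infty(1-p_k), \tag{5}$$
*where $B$ and the $w_k$ are locally Lipschitz and independent of $\epsilon$.*

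*Proof.* We leave the fields of unflipped spins unrevealed, an idea that underlies the "bits" algorithm [9]. Condition on the first $s$ flipped sites and their fields. The only information on a remaining spin is that its threshold exceeded $\ell_t$ at each step $t<s$. The remaining thresholds are therefore independent Gaussians, each conditioned to exceed a known number $e_i\le\Lambda_s$.

For $H>\lambda(n)$ and large $L$, consider the density of down spins with $k$ up neighbors and threshold above $H$. Its conditional mean is $w_k[1-p_k(H)]$, where
$$w_k=\frac1N\sum_{i\ {\rm down},\ k_i=k}\frac1{1-p_k(e_i)}$$
is bounded. By Hoeffding's inequality, a deviation larger than $N^{-1/3}$ has probability at most $2e^{-2N^{1/3}}$. Borel–Cantelli then applies for all $s$ and all rational $H$. In the limit,
$$\partial_HW=2(1-n)-2\sum_kw_k[1-p_k(H)],$$
which integrates to Eq. (5). The functions $1,\chi_0,\dots,\chi_z$ are linearly independent on any interval. The coefficients are thus unique and inherit the Lipschitz property of $W$. ∎

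Suppose that the standard loop has no jump near $n$, so that $\lambda$ is strictly increasing there. Then a state with $\ell_t=\Lambda_t$ lies within $o(N)$ flips, and Eq. (2) gives $W=\partial_HW=0$ at $H=\lambda(n)$. Since $\chi_k''=f_k$, Eq. (5) becomes
$$W=2\sum_kw_k\,g_k(\lambda,H)=\rho\,(H-\lambda)^2+O\big((H-\lambda)^3\big),\qquad \rho(n)=\sum_kw_kf_k(\lambda). \tag{6}$$
Here $\rho$ is the density of thresholds at the edge of instability in the standard model. It is positive by Eq. (3).

When each spin depends on only a finite random set of fields, Eq. (6) also follows from the cavity argument of Ref. [10]. In that case $w_k$ equals $P_k(\lambda)$, the probability that a site held down has $k$ up neighbors in the standard state at field $\lambda$. Indeed, the site really is down exactly when $z-2k-h>\lambda$, and its own field $h$ is independent of $k$.

## III. Hysteresis loops

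The coercive field is $H_\epsilon(1/2)$, and its standard value is $\lambda(1/2)$.

**Result 2 (coercivity).** *For every $\sigma>0$ and $0<n<1$,*
$$\sqrt{\epsilon/\kappa}\ \le\ H_\epsilon(n)-\lambda(n)\ \le\ C(\sigma,n)\sqrt\epsilon. \tag{7}$$
*The lower bound holds for all $\epsilon$, and the upper bound for small $\epsilon$. If the standard loop has no jump near $n$, then*
$$H_\epsilon(n)-\lambda(n)=\sqrt{\epsilon/\rho(n)}\;[1+o(1)]\qquad(\epsilon\to0).$$

*Proof.* Apply Eq. (2) at the step $t\le s$ with $\ell_t=\Lambda_s$. This gives $u_t\ge\Lambda_s+\sqrt{\epsilon/\kappa}-o(1)$, which is the lower bound.

Equation (3) applies to all steps $t\le s$ with any $\lambda>\lambda(n)$. Its right side is at least $c(H-\lambda)^2-o(1)$ for $H-\lambda\le1$. Letting $\lambda\downarrow\lambda(n)$ gives the upper bound.

If $\lambda$ is strictly increasing near $n$, Eq. (7) shows that the maximum in Eq. (4) is attained at a point $n'\to n$. There Eq. (6) gives $u=\lambda+\sqrt{\epsilon/\rho}+O(\epsilon)$, and $\rho$ is continuous. ∎

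The exponent is thus exactly $1/2$ in both disorder regimes. The value $0.45$ of Ref. [6] is an effective one.

**Result 3 (weak disorder).** *Fix $\epsilon>0$ and let $\sigma\to0$ after $L\to\infty$. Then $u(n)$ and $H_\epsilon(n)$ tend to $6+\epsilon/[2(1-n)]$, locally uniformly on $[0,1)$. Equivalently,*
$$m(H)\to1-\frac{\epsilon}{H-6}\qquad(H\ge6+\epsilon/2), \tag{8}$$
*with $m\to-1$ at lower fields. The fraction of spins in the largest avalanche tends to zero.*

*Proof.* We use Theorem 1.3(ii) of Ref. [4]. It states that for the standard dynamics on $\mathbb Z^3$, at any fixed field above $3-\sqrt3$, a given spin is up with probability tending to 1 as $\sigma\to0$.

Take the field $3/2$. Every flip has finitely many ancestors, so the same holds in a large box with down boundary spins, whose size may depend on $\sigma$. Apply the law of large numbers to translates of this box. For any $n_1<1$ and small $\sigma$, all flips up to $n_1$ then occur at thresholds $\ell_s\le3/2$.

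Let $I_s$ be the number of bonds joining opposite spins. A flip changes it by $6-2k$, so it grows only if $k\le2$. Such a flip requires $6-2k-h_i\le3/2$, hence $h_i\ge1/2$. Therefore
$$I_s/N\le6\,{\rm Prob}(h\ge\tfrac12)+o(1).$$
Since $\sum_{i\ \rm down}k_i=I_s$, we obtain for $n\le n_1$
$$\big|W(n,H)-2(1-n)(H-6)_+\big|\le24\,{\rm Prob}(h\ge\tfrac12)+2\sigma .$$
The right side vanishes with $\sigma$, which gives the limit of $u$. This limit is strictly increasing. It is therefore also the limit of $H_\epsilon$, and the intervals on which $H_\epsilon$ is constant shrink to zero. As $n_1$ is arbitrary, the last claim follows. ∎

The rectangular loop is therefore lost for every $\epsilon>0$. It is seen in small samples because the interface energy, of order $L^2$, dominates $\epsilon L^3$.

This can be made precise by taking $\sigma\to0$ at fixed $L$. The first avalanche starts at $H=6+\epsilon/2$, where $NW_s=(N-s)\epsilon+4I_s$. It continues as long as $4I_s>s\epsilon$.

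To bound $I_s$, join every ordered pair of sites by a shortest path that adjusts one coordinate at a time, in a translation-invariant way. Each bond carries at most $NL/4$ paths, and $2s(N-s)$ paths must cross the interface. Hence $I_s\ge8s(1-n)/L$.

The first avalanche thus reverses at least a fraction $1-\epsilon L/32$ of the sample. For $L=24$ and $\epsilon\le0.03$, as in the loops of Ref. [6], this exceeds 97%. At weak disorder, Eq. (8) cannot be seen until $L\gg1/\epsilon$.

## IV. Macroscopic avalanches

Two regimes do exist for $\epsilon>0$, but the jump has a new origin. Flipping an isolated spin can increase $W$, because it makes six neighbors more unstable. Spins elsewhere in the sample are then forced to flip.

**Result 4.** *(a) If $\epsilon\sigma>403$, the loop has no jump. (b) If $0<\epsilon<4$ and $\sigma$ is small enough, it has a jump at a field $H_{\rm sp}$, approached as*
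$$n_{\rm sp}-n\propto(H_{\rm sp}-H)^{1/2}.$$

*Proof.* (a) Here $\sqrt{\epsilon/\kappa}>12$, so Eq. (7) gives $H_\epsilon(n)>\lambda(n)+12$. By Eq. (1), $W(n,H)$ strictly decreases with $n$ wherever $H>\lambda(n)+12$. This excludes an interval on which $H_\epsilon$ is constant.

(b) Let $\lambda$ range over a small fixed interval around $\epsilon/2-6$, lying strictly below $-4$. Let $H$ be near $6+\epsilon/2$.

Call a site soft if it can flip with five up neighbors, and a seed if it can flip with none. The probabilities $p_5(\lambda)$ and $p_0(\lambda)$ of these events are exponentially small in $1/\sigma^2$. A site that is not soft can flip only after all its neighbors, so it influences nothing.

Thus $P_k$ is a sum over the union $\mathcal C$ of the soft clusters adjacent to the origin. There are at most $K^j$ choices with $|\mathcal C|=j$, for a constant $K$. Each site of $\mathcal C$ costs a factor $p_5$, and $k\ge1$ requires a seed in $\mathcal C$. Hence
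$$P_0=1-6p_0+O(p_0p_5),\qquad P_1=6p_0+O(p_0p_5),\qquad P_{k\ge2}=O(p_0p_5).$$

Each term of the sum is a product of at most $6j+6$ Gaussian probabilities of intervals. Giving $\lambda$ an imaginary part of size at most $\sigma^2$ multiplies the bound on each factor by at most $e^{\sigma^2/2}$. The $P_k$ are therefore analytic, as in Kesten's argument for percolation [11]. By Cauchy's estimate, each derivative of the error terms costs only $O(\sigma^{-2})$.

Now use $\partial_\lambda g_k=-(H-\lambda)f_k(\lambda)$. Also $g_1-g_0=2$, up to exponentially small terms. Equation (6) gives
$$\partial_\lambda W=2f_0(\lambda)\,[\,12-(H-\lambda)+r\,],$$
where $r$ and its first derivatives are exponentially small. In the same way, $n=\sum_kP_kp_k$ is analytic, with $dn/d\lambda=f_0[1+o(1)]>0$.

By Result 3, $u=6+\epsilon/2+o(1)$ on this part of the branch and on all earlier parts. Thus $du/d\lambda=-\partial_\lambda W/\partial_HW$ has a single simple zero in our interval, at $\lambda=\epsilon/2-6+o(1)$. This zero is a maximum of $u$.

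At earlier steps $u_s-\ell_s>12$, so $u_s$ increases by Eq. (1). The maximum therefore lies on the branch. It is nondegenerate, which gives the square root, and Eq. (4) gives a jump beyond it. ∎

The square root is the mean-field spinodal singularity. It is not observed with the standard dynamics in three dimensions, where rare droplets initiate the jump [12].

By Result 3, the present jump is small at weak disorder. It begins with a number of order $N$ of separate finite clusters. Avalanches therefore need not grow as connected sets, as they were taken to do in the spanning analysis of Ref. [6].

## V. Critical properties

We call the loop *critical at $n_*$* if $H_\epsilon$ is strictly increasing near $n_*$ and has zero derivative there. The magnetization is then continuous and the susceptibility infinite, as at the standard critical point.

**Result 5.** *Fix $\sigma>0$ and $0<n_*<1$. The loop is critical at $n_*$ for at most $z+2=8$ values of $\epsilon>0$. In particular, a critical point of the standard dynamics is not critical for any sufficiently small $\epsilon>0$.*

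*Proof.* By Result 1, we can choose a sequence $n_j\to n_*$, independent of $\epsilon$, along which the difference quotients of $B$ and the $w_k$ converge. Call the limits $B'$ and $w_k'$. For $H>\lambda(n_*)$, the difference quotient of $W$ then converges locally uniformly to
$$G(H)=2\Big[-H-B'+\sum_kw_k'\chi_k(H)\Big].$$

The function $G''=2\sum_kw_k'f_k$ equals $f_0(H)$ times a polynomial of degree at most $z$ in $e^{-2H/\sigma^2}$. If this polynomial is nonzero, Rolle's theorem shows that $G$ has at most $z+2$ zeros. Otherwise $G$ is linear with slope $-2$ and has one zero.

Suppose that the loop is critical at $n_*$. Being strictly increasing, $H_\epsilon$ coincides with $u$ near $n_*$. Equation (7) gives $H_*=u(n_*)>\lambda(n_*)$. Taking differences in $W(n,u(n))=\epsilon$ yields
$$\lim_j\frac{u(n_j)-u(n_*)}{n_j-n_*}=-\frac{G(H_*)}{\partial_HW(n_*,H_*)}. \tag{9}$$
Criticality requires $G(H_*)=0$. Since $\epsilon=W(n_*,H_*)$, at most $z+2$ values of $\epsilon$ are possible. ∎

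At a standard critical point $\lambda'(n_*)=0$. Equation (6) then turns the slope (9) into
$$-\tfrac12\,\rho'\rho^{-3/2}\sqrt\epsilon+O(\epsilon),\qquad \rho'=\sum_kw_k'f_k(\lambda).$$
To this order, $\epsilon$ acts as an infinite-range coupling of strength $\sqrt\epsilon$. It is demagnetizing if $\rho'<0$ and ferromagnetic if $\rho'>0$.

To classify all possible critical points, we need two assumptions about the *standard* model. Neither has been proved on the cubic lattice.

1. Outside the closed interval of $n$ covered by the jump, and apart from the critical point at $\sigma_0$, the functions $\lambda(n)$ and $w_k(n)$ are analytic, with $\lambda'>0$.
2. Across the jump, $W$ is affine in $n$. This is the lever rule suggested by the compactness of the macroscopic avalanche [3,12].

**Corollary.** *Under these assumptions, for all but at most eight values of $\epsilon$, every critical point occurs at a regular point of the standard loop. There $H-H_*\propto(n-n_*)^\delta$ with $\delta$ an odd integer.*

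*Proof.* Result 5 excludes the standard critical point. If $n_*$ lies in the closed jump interval, take the $n_j$ inside it. Then $G(H_*)=0$ and the lever rule give $W(n,H_*)=\epsilon$ on the whole interval, which contradicts strict increase. Elsewhere $u$ is analytic by the implicit function theorem. It is also strictly increasing, so its first nonzero derivative has odd order. ∎

Such a singularity is of Landau type, and generically $\delta=3$. We now construct one in three dimensions without any assumption. Let the bonds have strength 1 along one axis and $J_\perp$ along the other two. Anisotropy of this kind is not expected to change the universality class of the standard model.

**Result 6.** *For every sufficiently small $\epsilon>0$ there is $J_0>0$ such that, for $0\le J_\perp<J_0$, the loop has a critical point $(\sigma_c,H_c)$ with the following properties.*

- *For $\sigma\uparrow\sigma_c$ there is a jump of size $\propto(\sigma_c-\sigma)^{1/2}$.*
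- *For $\sigma\downarrow\sigma_c$ the nearby maximum of the susceptibility is $\propto(\sigma-\sigma_c)^{-1}$.*
- *At $\sigma_c$, $|m-m_c|\propto|H-H_c|^{1/3}$.*

*Thus $\beta=1/2$, $\gamma=1$ and $\delta=3$. The standard dynamics has finite susceptibility in the same state.*

*Proof.* **Step 1: the chain.** For $J_\perp=0$ we have $z=2$. Put $q_k=p_{k+1}-p_k$. The $P_k$ are binomial with parameter $x=p_0/(1-q_0)$ [10]. Writing
$$\tilde f=(1-x)f_0+xf_1,\qquad \Gamma_k=g_{k+1}-g_k=\int_\lambda^H[q_k(t)-q_k(\lambda)]\,dt,$$
we have $x'=dx/d\lambda=\tilde f/(1-q_0)$. Differentiating Eq. (6) gives
$$S\equiv\frac{\partial_\lambda W}{2\sigma x'}=\frac1\sigma\Big[2(1-x)\Gamma_0+2x\Gamma_1-(H-\lambda)(1-q_0)\frac\rho{\tilde f}\Big], \tag{10}$$
where $\rho=(1-x)\tilde f+x[(1-x)f_1+xf_2]$.

Set $\lambda=\sigma a$ and $H=\sigma b$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $R=(1-\Phi)/\phi$.

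As $\sigma\to0$ with $a,b$ bounded, $p_0$ and $x$ are exponentially small and $q_0=\Phi(a)-p_0$. Moreover $xf_1/f_0=R(2/\sigma-a)\phi(a)/(1-q_0)=O(\sigma)$. Hence
$$S=F(a,b)+O(\sigma),\qquad F(a,b)=2\int_a^b\Phi-(b-a)[1+\Phi(a)].$$
The remainder stays $O(\sigma)$ under differentiation in $a$ and $b$, and its $\sigma$ derivative is $O(1)$.

**Step 2: a nondegenerate zero of $F$.** One finds
$$F_a=\phi(a)[a+R(a)-b],\qquad (a+R)'=aR.$$
On $a\le0$, the function $a+R$ decreases from $\infty$ to $b_0=\sqrt{\pi/2}$. For $b>b_0$, $F(\cdot,b)$ therefore has a unique maximum on $a\le0$. It is attained at some $a<0$, where $F_{aa}=a\phi R<0$.

This maximum is positive for large $b$. As $b\downarrow b_0$ it tends to
$$F(0,b_0)=2\int_0^{b_0}(\Phi-\tfrac12)-\frac{b_0}2<\phi(0)b_0^2-\frac{b_0}2=0 .$$
So there is a point $(a_*,b_*)$ with $F=F_a=0$ and $F_{aa}<0$. The equation $F=0$ says that the mean of $\Phi$ over $(a_*,b_*)$ is $[1+\Phi(a_*)]/2$. It follows that $F_b=2\Phi(b_*)-1-\Phi(a_*)>0$.

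**Step 3: the critical point of the chain.** The Jacobian of $(F,F_a)$ is $-F_bF_{aa}\ne0$. For small $\sigma$, the equations $S=S_a=0$ thus have a solution near $(a_*,b_*)$ that depends continuously on $\sigma$. Near this point,
$$W=2\sigma\int_{-\infty}^{b-2/\sigma}\Phi ,$$
up to a relative error that is exponentially small together with its derivatives. Hence $\ln W\sim-2/\sigma^2$. Every small $\epsilon$ is therefore attained, at a disorder $\sigma_c\sim\sqrt{2/\ln(1/\epsilon)}$.

At fixed $\epsilon$ and $a$, the same formula gives $db/d\sigma\sim-2/\sigma^2$. Since $du/d\lambda$ is a negative multiple of $S$, the critical point satisfies
$$\partial_\lambda u=\partial_\lambda^2u=0,\qquad \partial_\lambda^3u>0,\qquad \partial_\sigma\partial_\lambda u>0. \tag{11}$$

We must also check that no earlier jump passes over this point. Using $\rho\ge(1-x)\tilde f$ and $\Gamma_1\le H-\lambda$ in Eq. (10) gives
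$$S\le(1-x)F+(b-a)(p_0+2x).$$
The last term vanishes as $\sigma\to0$, uniformly for $a\le0$. Outside a neighborhood of $a_*$, $F$ is bounded above by a negative constant on $a<a_*$. Inside that neighborhood, $S_{aa}<0$.

Thus $\partial_\lambda W(\lambda,H_c)<0$ for all $\lambda<\lambda_c$. Consequently $u<H_c$ on the whole earlier part of the branch, with a uniform gap away from $\lambda_c$.

**Step 4: coupling the chains.** A spin with $k_\parallel$ up neighbors along its chain and $k_\perp$ across it flips when
$$h+\lambda\ge2-2k_\parallel+J_\perp(4-2k_\perp).$$
These values cut the axis of $h+\lambda$ into finitely many intervals, which we call classes. Equation (6) holds with $k=(k_\parallel,k_\perp)$, provided that each spin depends on finitely many fields. We now verify this.

Call a site blocking if $h+\lambda<-2-4J_\perp$, so that it cannot flip. Call it sensitive if $h+\lambda$ lies within $4J_\perp$ of $-2$, $0$ or $2$. Only sensitive sites are influenced by transverse neighbors. For $\lambda\le\lambda_c+1$ and $\sigma$ near $\sigma_c$, the blocking probability is bounded below. The sensitive probability is $O(J_\perp)$.

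Hold the origin down. From each of its neighbors, reveal classes along the chain in both directions until blocking sites are met. Repeat from the four transverse neighbors of every sensitive site found. The revealed classes determine $k$ at the origin.

The segments have geometric tails and produce $O(J_\perp)$ new segments on average. Comparison with a subcritical branching process shows that the number of revealed sites has an exponential tail, uniformly for small $J_\perp$.

Each $P_k$ is a sum of products of class probabilities. In a small complex neighborhood of $(\lambda_c,\sigma_c)$, each factor has modulus at most $e^\eta$ times its value at the center. Here $\eta$ is as small as we like and independent of $J_\perp$. The exponential tail then makes the $P_k$ analytic and uniformly bounded in a fixed neighborhood.

As $J_\perp\to0$, the probability of meeting a sensitive site vanishes. So $u$ and $n$ converge uniformly for $\lambda\le\lambda_c+1$ to those of the chain. By Vitali's theorem, they converge with all derivatives near the critical point.

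The two equations in (11) have a nonzero Jacobian with respect to $(\lambda,\sigma)$. They therefore keep a solution for small $J_\perp$. The inequalities in (11), the gap on the earlier part of the branch, and $0<dn/d\lambda<\infty$ all persist. With $t=\sigma-\sigma_c$ and $y=\lambda-\lambda_c$,
$$u=H_c+c_0t+c_1ty+c_3y^3+\dots,\qquad c_1,c_3>0 .$$
Taking the running maximum (4) of this cubic gives the three stated laws. ∎

## VI. Summary and conclusion

The modified dynamics visits the same sequence of states for all $\epsilon$, but it assigns fields to them through a global condition. For Gaussian disorder, that condition takes the finite-dimensional form (5).

On the isotropic cubic lattice, we have proved that the coercivity exponent is $1/2$ at all disorders and that the rectangular weak-disorder loop is replaced by Eq. (8). We have also proved that a jump with a mean-field spinodal appears, and that a standard critical point does not survive at small $\epsilon>0$. With weak interchain coupling, the three-dimensional model has a critical point whose exponents are exactly those of mean-field theory.

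Two points remain open. On the isotropic lattice, the classification of all critical points depends on the two assumptions of Sec. V, and we have not located these points. We have also not computed the avalanche-size exponents. Simulations with $\epsilon L\gg1$ would be the natural way to examine both.
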